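\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Salem numbers and Pisot numbers in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the size of the largest gap near $x$ between Salem numbers of degree $d$, and between Pisot numbers of degree $d$, up to a constant factor in the exponent. For large $d$, uniformly in $x\ge d^{1/2+\varepsilon}$, it is $x^{-\kappa}$ with $\kappa\asymp\min\{(d\log x)^{1/2},d^{2/3}\}$. We then show that the set of Pisot numbers, although closed and countable, comes within $\exp(-x^{1-o(1)})$ of every large real number $x$. The same therefore holds for the derived set of the set of Salem numbers.
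\end{abstract}

\maketitle

\section{Introduction}

Let $\theta>1$ be a real algebraic integer. It is a \emph{Pisot number} if its remaining conjugates lie in the open unit disc. It is a \emph{Salem number} if they lie in the closed unit disc and at least one is on the boundary. Write $S$ and $T$ for the two sets. Salem proved that $S$ is closed \cite{Sa1}, so that it is nowhere dense, and that $S$ is contained in the derived set $T'$ of $T$ \cite{Sa2}. Boyd \cite{Bo1} conjectured that $T'=S$.

McKee and Smyth \cite{MS} showed that every element of $S\cup T$ comes from a pair of interlacing polynomials, and hoped that this would help to locate $T$ and $T'$ on the real line. Here we take up the problem of location directly: given a real number $x$, how close is the nearest Salem or Pisot number?

A count suggests an answer. For fixed even $d\ge4$, the number of Salem numbers of degree $d$ up to $x$ has order $x^{d/2}$ \cite{GG}, so their average spacing near $x$ has order $x^{1-d/2}$. We show that this is very misleading. Put
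\[
\nu=\nu(d,x)=\min\bigl\{(d\log dx)^{1/2},\ d^{2/3}\bigr\}.
\]
Most points of $[x,x+1]$ are further than $x^{-C\nu}$ from every Salem or Pisot number of degree at most $d$ (Theorem \ref{T:gaps}). Our main result is that this is the truth, apart from the value of $C$. If $d$ is large and $x\ge d^{1/2+\varepsilon}$, then at least $x^{cd}$ Pisot numbers of degree $d$ lie within $x^{-c\nu}$ of $x$, as do at least $x^{cd}$ Salem numbers of degree $d$ when $d$ is even (Theorem \ref{T:main}). Here $c>0$ depends only on $\varepsilon$. In particular, for fixed large $d$ and $x\to\infty$, the exponent of the largest gap has order $d^{2/3}$ rather than $d$.

The construction works for degrees almost as large as $x^2$, and so it says something about the whole of $S$. We obtain (Theorems \ref{T:Sgaps} and \ref{T:Sdense}), for all large $x$,
\begin{equation}\label{E:S}
\exp\bigl(-Cx^2\log x\bigr)\le\max_{x\le y\le x+1}\operatorname{dist}(y,S)
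\le\exp\bigl(-cx/(\log x)^{3/2}\bigr).
\end{equation}
The lower bound comes from making Salem's argument quantitative. The upper bound shows that $S$, and with it $T'$, is exponentially dense. These are results about large $x$: they do not settle Boyd's conjecture, or the existence of a least Salem number.

The paper runs as follows. An inequality for power sums is recorded in \S\ref{S:sums}, and is used in \S\ref{S:gaps} to produce gaps. The construction occupies the next three sections. We look for an integer polynomial close to $(1-xz)G(z)$, where $G$ is a real polynomial with no zeros in the unit disc. In \S\ref{S:lattice} we give conditions on $G$ under which every real polynomial can be rounded to an integer one, with an error that is controlled by $|G|$. In \S\ref{S:weights} we find such a $G$ for which the initial coefficients of $(1-xz)G(z)$ need no rounding. The Pisot and Salem numbers appear in \S\ref{S:numbers}. Earlier work is discussed in \S\ref{S:compare}, and what remains open in \S\ref{S:final}.

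Throughout, $\D$ is the closed unit disc and $\T$ is its boundary. Integrals over $\T$ use the uniform probability measure, and $\|\cdot\|_\infty$ is the maximum modulus on $\T$. Implied constants are absolute unless we say otherwise.

\section{Power sums and resultants}\label{S:sums}

For nonzero $R\in\Z[z]$, let $h(R)=\int_\T\log|R|\ge0$ be its logarithmic Mahler measure. For each root $\alpha$ put $\tilde\alpha=\alpha$ if $|\alpha|\le1$, and $\tilde\alpha=1/\bar\alpha$ otherwise. The sums $s_k(R)=\sum_\alpha\tilde\alpha^k$ are real, and $\log|R(e^{it})|$ has Fourier series
\begin{equation}\label{E:fourier}
h(R)-\sum_{k\ge1}\frac{s_k(R)}{k}\cos kt.
\end{equation}
If $g(z)=\sum_{k\ge1}g_kz^k$ has real coefficients and is analytic on $\D$, we write
\[
[g,R]=\sum_{k\ge1}g_ks_k(R)=\sum_\alpha\re g(\tilde\alpha),\qquad
\|g\|_E^2=\sum_{k\ge1}kg_k^2=\frac1\pi\iint_\D|g'|^2.
\]

The following lemma is a form of Schur's discriminant argument; compare \cite{Pr,RY}.

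\begin{lemma}\label{L:energy}
Let $R_1,\dots,R_m\in\Z[z]$ be irreducible and pairwise coprime, with degrees $D_i\ge1$, and put $h_i=h(R_i)$. For $t_i\ge0$ and $n\ge2$,
\[
\sum_{k\le n}\frac1k\Bigl(\sum_it_is_k(R_i)\Bigr)^2\ll
\sum_it_iD_i\sum_it_ih_i+\frac1n\Bigl(\sum_it_iD_i\Bigr)^2+(\log n)\sum_it_i^2D_i.
\]
\end{lemma}

\begin{proof}
Let $q=e^{-1/n}$. With $\alpha$ and $\beta$ running over the roots of $R_i$ and $R_j$, put
\[
I_{ij}=\sum_{k\ge1}\frac{q^k}{k}s_k(R_i)s_k(R_j)
=-\sum_{\alpha,\beta}\log\bigl|1-q\tilde\alpha\overline{\tilde\beta}\bigr|.
\]
For $|u|\le1$ we have $|1-qu|^2-q|1-u|^2=(1-q)(1-q|u|^2)\ge0$. Also
\[
\bigl|1-\tilde\alpha\overline{\tilde\beta}\bigr|\ge\frac{|\alpha-\beta|}{\max(1,|\alpha|)\max(1,|\beta|)}.
\]
For $i\ne j$ the resultant is a nonzero integer, so $I_{ij}\le D_ih_j+D_jh_i+D_iD_j/2n$. For $i=j$ the discriminant gives the same bound, with an extra $O(D_i\log n)$ from the terms $\alpha=\beta$. The sum to be estimated is at most $e\sum t_it_jI_{ij}$.
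\end{proof}

We shall also use a standard consequence of Bernstein's inequality: a trigonometric polynomial $f$ of degree at most $N$ satisfies
\begin{equation}\label{E:sample}
\|f\|_\infty\le2\max_{\zeta^{8N}=1}|f(\zeta)|.
\end{equation}

\section{Gaps via congruences}\label{S:gaps}

Both proofs in this section use the fact that a Euclidean ball of radius $r\sqrt N$ in $\R^N$ can be covered by $e^{O(N)}$ cubes of side $r$, with edges parallel to the axes.

\subsection{Numbers of bounded degree}

\begin{theorem}\label{T:gaps}
There is an absolute constant $C$ with the following property. Let $x\ge C$, and let $d\ge1$ and $N\ge C\nu(d,x)$ be integers. Then the points of $[x,x+1]$ that are within $x^{-N}$ of a Pisot or Salem number of degree at most $d$ form a set of measure at most $2^{-N}$.
\end{theorem}

\begin{proof}
Let $\eta>0$ be a small absolute constant, and let $C$ be large in terms of $\eta$. Take such a number $\theta\in[x-1,x+2]$, with minimal polynomial $R$. Write the trace of $\theta^k$ as $p_k=\theta^k+a_k$, and put $a=(a_1,\dots,a_N)$. We claim that $a$ lies in one of at most $2^{17N}$ balls of radius $\eta N^{3/2}$ that do not depend on $\theta$.

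Suppose first that $N\ge C(d\log dx)^{1/2}$. Since $a_k=s_k(R)-\theta^{-k}$, Lemma \ref{L:energy} with $n=d+N$ gives $|a|^2\ll N(d\log dx+N)\ll N^3/C$. So one ball is enough.

Otherwise $N\ge Cd^{2/3}$. Consider the vectors $v_\zeta=(\re\zeta^k)_{k\le N}$, where $\zeta^{8N}=1$. The maximum principle and (\ref{E:sample}) give
$|\langle u,a\rangle|\le2d\max_\zeta|\langle u,v_\zeta\rangle|$ for all $u\in\R^N$. Hence $a/2d$ is in the convex hull of the $\pm v_\zeta$, and so it is the expectation of a random vector taking these values. Following Maurey, average $N$ independent copies. Since $|v_\zeta|^2\le N$, the mean square error is at most $1$, and there are at most $2^{17N}$ possible averages. As $2d\le\eta N^{3/2}$, the claim follows.

Thus $a$ lies in one of $e^{O(N)}$ cubes of side $\eta N$. Fix a cube. There are $O(\eta N)$ choices for $p_1$. Suppose that $2\le k\le N$ and that $p_1,\dots,p_{k-1}$ are known. Then $\theta^{k-1}$ is confined to an interval of length $\eta N$, so $\theta^k$ and $p_k$ are confined to intervals of length $O(\eta Nx)$. Newton's identities determine $p_k$ modulo $k$. As $\eta x\ge1$, this leaves $O(\eta Nx/k)$ choices for $p_k$.

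Since $N^N/N!\le e^N$, there are at most $(C_1\eta)^Nx^{N-1}$ choices for the cube and the sequence together, with $C_1$ absolute. Each choice confines $\theta^N$ to an interval of length $\eta N$, and hence confines $\theta$ to an interval of length $(2/x)^{N-1}$. The set in the theorem therefore has measure at most $3(2C_1\eta)^N$, which is less than $2^{-N}$ for small $\eta$.
\end{proof}

\subsection{All Pisot numbers}

\begin{theorem}\label{T:Sgaps}
There is an absolute constant $C$ such that, for $x\ge C$ and integers $N\ge Cx^2$, the points of $[x,x+1]$ within $x^{-N}$ of $S$ form a set of measure at most $2^{-N}$.
\end{theorem}

\begin{proof}
Let $\theta\in S\cap[x-1,x+2]$ have minimal polynomial $A$, of degree $m$. As in \cite{Sa1}, expand
\[
\frac{A(z)}{z^mA(1/z)}=\sum_{k\ge0}u_kz^k=\frac{\lambda}{1-\theta z}+\sum_{k\ge0}(u_k-\lambda\theta^k)z^k,
\]
where $u_k\in\Z$ and the last series is analytic on $\D$. The left side has modulus $1$ on $\T$, so Parseval's identity gives $|\lambda|<\theta$ and $\sum(u_k-\lambda\theta^k)^2\le2$. We have $\lambda\ne0$ unless $1/\theta$ is a conjugate of $\theta$. In that case take instead $\lambda=1$ and $u_k=\theta^k+\theta^{-k}$, for which the same bounds hold. After changing signs and dropping initial terms, we may assume that $\theta\le\lambda<\theta^2$. Then $u_k\asymp\lambda\theta^k$.

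Choose $\eta$ and $C$ as before. The vector $(u_k-\theta u_{k-1})_{1\le k\le N}$ has length $O(x)$, which is at most $\eta\sqrt N$. So it lies in one of $e^{O(N)}$ cubes of side $\eta$. Fix a cube. There are $O(x^4)$ choices for $(u_0,u_1)$. For $k\ge2$, the earlier terms confine $\theta$ to an interval of length $\eta/u_{k-2}$, leaving $O(\eta x)$ choices for $u_k$. At the end $\theta$ is confined to an interval of length $\eta/u_{N-1}\le(2/x)^N$. The total measure is at most $x^2(C_1\eta)^N\le2^{-N}$.
\end{proof}

\section{Integer polynomials via weighted lattices}\label{S:lattice}

Let $n$ be a large integer, and let $B\ge1$. Suppose that $G\in\R[z]$ has $G(0)=1$ and no zeros in $\D$, and put $g=\log G$, with $g(0)=0$. We call $G$ an \emph{$(n,B)$-weight} if:
\begin{itemize}
\item[(W1)] $\deg G\le n/4$, and $|g'|\le n$ on $\D$;
\item[(W2)] $\|g\|_E^2\le Bn$;
\item[(W3)] $[g,R]\ge-4B\deg R-nh(R)/4$ for all nonzero $R\in\Z[z]$ of degree at most $n$.
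\end{itemize}

\begin{theorem}\label{T:round}
Let $G$ be an $(n,B)$-weight. For every $F\in\R[z]$ of degree less than $n$ there is $U\in\Z[z]$ of degree less than $n$ with
\begin{equation}\label{E:rho}
\|(U-F)/G\|_\infty\le\rho,\qquad\text{where}\quad\rho=C_0e^{10B}n^{1/2}(\log n)^{3/2}
\end{equation}
and $C_0\ge1$ is an absolute constant.
\end{theorem}

Some condition like (W3) is needed: since $U(1)$ is an integer, the conclusion fails if $G(1)$ is too small.

For the proof, give $\R[z]$ the inner product $\langle U,V\rangle=\int_\T U\overline V/|G|^2$, with norm $\|\cdot\|$. Let $L_j$ be the lattice of integer polynomials of degree less than $j$. We write $\det M$ for the covolume of a lattice $M$ in its span, with $\det\{0\}=1$.

\subsection{Covolumes}

For $j\ge\deg G$, the monic polynomial $z^jG(1/z)$ has norm $1$ and is orthogonal to all polynomials of lower degree. It is therefore the $j$th orthonormal polynomial $\psi_j$. It follows that $\det L_j$ is the same for all $j\ge\deg G$. The Christoffel--Darboux formula \cite[Chapter XI]{Sz} gives, for $\ell\ge\deg G$ and $z\in\T$,
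\begin{equation}\label{E:kernel}
K_\ell(z):=\sum_{j<\ell}\frac{|\psi_j(z)|^2}{|G(z)|^2}=\ell-2\re\bigl(zg'(z)\bigr).
\end{equation}

\begin{lemma}\label{L:covol}
Let $\ell\ge n/4$.
\begin{itemize}
\item[(a)] Every sublattice $M$ of $L_n$ has $\det M\ge1$.
\item[(b)] We have $\log\det L_\ell\le Bn$.
\item[(c)] If $R\in\Z[z]$ is nonzero and $\deg R\le n$, then
$\log\det(RL_\ell)\ge\log\det L_\ell-4B\deg R$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), take a basis of $M$ with strictly increasing degrees. Each Gram--Schmidt vector $V$ has a nonzero integer as its leading coefficient. Since $\int_\T\log|G|=0$, we get $\|V\|\ge\exp\int_\T\log|V/G|\ge1$.

For any nonzero real polynomial $R$, Andr\'eief's identity gives
\[
\Bigl(\frac{\det RL_\ell}{\det L_\ell}\Bigr)^2
=\int_{\T^\ell}\prod_{j=1}^\ell|R(z_j)|^2\cdot
\frac1{\ell!}\Bigl|\det\Bigl(\frac{\psi_{i-1}(z_j)}{G(z_j)}\Bigr)_{i,j\le\ell}\Bigr|^2.
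\]
The second factor in the integrand is a probability density, and each of its marginals is $K_\ell/\ell$. By Jensen's inequality,
\[
\log\det RL_\ell\ge\log\det L_\ell+\int_\T K_\ell\log|R|.
\]
If $R=G$, the left side is $0$ and the integral is $-\|g\|_E^2$, so (b) follows from (W2). If $R\in\Z[z]$, then (\ref{E:fourier}) and (\ref{E:kernel}) show that the integral is $\ell h(R)+[g,R]$, so (c) follows from (W3).
\end{proof}

Part (c) deals only with sublattices made of the multiples of one polynomial. Because multiplication by $z$ is an isometry, these are the only ones that matter.

\begin{lemma}\label{L:slope}
Every sublattice $M$ of $L_n$ satisfies
$\det M\ge e^{-10B(n-\rank M)}\det L_n$.
\end{lemma}

\begin{proof}
Put $\Delta(M)=\log\det M-10B\rank M$. We must show that $L_n$ minimises $\Delta$ among its sublattices. We use the standard inequality (see \cite{Gr})
\[
\Delta(M+M')+\Delta(M\cap M')\le\Delta(M)+\Delta(M').
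\]
It shows that the sum of two minimisers in $L_j$ is again a minimiser. So $L_j$ has a largest minimiser $M_j$, which is necessarily primitive in $L_j$.

Let $M$ be $M_j$ or $zM_j$. No sublattice of $M$ has a smaller value of $\Delta$ than $M$ has. The inequality gives $\Delta(M+M_{j+1})\le\Delta(M_{j+1})$, and therefore
\[
M_j+zM_j\subseteq M_{j+1}.
\]
Put $k_j=j-\rank M_j$, for $n/2\le j\le n$. Since $\Delta(M_j)\le\Delta(L_j)$, Lemma \ref{L:covol}(a) and (b) give $k_j\le n/10$. In particular $M_j\ne\{0\}$, so $M_j+zM_j$ has larger rank than $M_j$, and $k_{j+1}\le k_j$. Hence there is a $j$ with $n/2\le j<n$ and $k_{j+1}=k_j$. For this $j$, the space $V=\Q M_j$ has some dimension $\ell\ge2n/5$, and $\dim(V+zV)=\ell+1$.

Any such space has a basis $R,zR,\dots,z^{\ell-1}R$. This is trivial for $\ell=1$. For $\ell>1$, the space $V'=z^{-1}(V\cap zV)$ has dimension $\ell-1$ and satisfies $V'+zV'=V$, so induction applies. Taking $R\in\Z[z]$ primitive, Gauss's lemma gives $M_j=RL_\ell$, and $\deg R\le k_j$. Now Lemma \ref{L:covol}(c) gives $\Delta(M_j)\ge\Delta(L_j)+6Bk_j$. So $k_j=0$, whence $k_n=0$ and $M_n=L_n$.
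\end{proof}

\subsection{A Gaussian argument}

We use the reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{RS}: if a lattice $L\subset\R^n$ has $\det M\ge1$ for all its sublattices $M$, then $\sum_{y\in L}e^{-\pi t^2\|y\|^2}\le3/2$, where $t=10(\log n+2)$.

\begin{proof}[Proof of Theorem \ref{T:round}]
A primitive sublattice $W$ of the dual lattice $L_n^*$ has $\det W=\det(L_n\cap W^\perp)/\det L_n$. By Lemma \ref{L:slope}, the theorem just quoted applies to $e^{10B}L_n^*$. Put $s=te^{10B}$. Poisson summation shows that the sum of $e^{-\pi\|v\|^2/s^2}$ over any translate of $L_n$ lies between $1/2$ and $3/2$ times $s^n/\det L_n$.

Choose $v\in L_n-F$ at random, with probability proportional to $e^{-\pi\|v\|^2/s^2}$. Completing the square gives $\E\,e^{\langle v,u\rangle}\le3e^{s^2\|u\|^2/4\pi}$ for every real polynomial $u$ of degree less than $n$. For $z\in\T$, the real and imaginary parts of $v(z)/G(z)$ are linear forms in $v$ of norm at most $K_n(z)^{1/2}$, and $K_n\le3n$ by (W1). Hence, for integers $p\ge1$,
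\[
\E\int_\T|v/G|^{2p}\le(C_1ps^2n)^p,
\]
with $C_1$ absolute. Now apply (\ref{E:kernel}) with $G^p$ and $pn$ in place of $G$ and $\ell$. By the Cauchy--Schwarz inequality for the polynomial $v^p$,
\[
\|v/G\|_\infty^{2p}\le3pn\int_\T|v/G|^{2p}.
\]
Taking $p=\lceil\log n\rceil$, we find a $v$ with $\|v/G\|_\infty\ll s(n\log n)^{1/2}$.
\end{proof}

\section{Weights via rounding}\label{S:weights}

Fix a small absolute constant $\delta>0$; implied constants in this section do not depend on it. We suppose that $n$ is large in terms of $\delta$, and that $B$ and the integer $N$ satisfy
\begin{equation}\label{E:range}
1\le B\le n^{1/3},\qquad
n^{1/3}\le N\le\delta\min\Bigl\{(nB)^{1/2},\ \frac{(nB^3)^{1/2}}{\log n},\ n^{2/3}\Bigr\}.
\end{equation}

\begin{proposition}\label{P:weight}
Let $x\in\R$, and let $Q_0\in\Z[z]$ have $Q_0(0)=1$. There is an $(n,B)$-weight $G$ such that the coefficients of $1,z,\dots,z^N$ in $(1-xz)G(z)-Q_0(z)$ all lie in $3\Z$.
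\end{proposition}

We take $G=G_0G_1$. The factor $G_0$ will adjust the coefficients, but it may be small at roots of unity. The factor $G_1$ is chosen in advance to make up for this.

We write $\Phi_r$ for the $r$th cyclotomic polynomial and $\varphi(r)$ for its degree. Recall that $\varphi(r)\le y$ for only $O(y)$ values of $r$ \cite{Er}.

\subsection{Roots of unity}

\begin{lemma}\label{L:bumps}
Put $Y=(\delta nB^3)^{1/2}$. There is $G_1\in\R[z]$, with $G_1(0)=1$ and no zeros in $\D$, such that $g_1=\log G_1$ has the following properties:
\begin{itemize}
\item[(a)] $\deg G_1\le n/8$, $\|g_1'\|_\infty\le n/2$ and $\|g_1\|_E^2\le Bn/4$;
\item[(b)] $\re g_1\ge-B$ on $\D$;
\item[(c)] $\re g_1\ge(Y/\varphi(r))^{1/2}-2B$ at the roots of $\Phi_r$, for every $r$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $i\ge0$ run over the integers for which $b_i=2^iB\le Y^{1/2}$. Let $Z_i$ be the set of roots of those $\Phi_r$ with $\varphi(r)\le Y/b_i^2$. Then
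\[
|Z_i|\ll Y^2/b_i^4=\delta n/(16^iB).
\]
Put $\ell_i=\lfloor n/(200\cdot4^iB)\rfloor$. This is large, because $4^iB\le Y/B\le n^{2/3}$. Let $\Omega_i$ be the set of $\ell_i$th roots of unity within angular distance $\pi/\ell_i$ of $Z_i$, so that $|\Omega_i|\le2|Z_i|$. On $\T$ define
\[
J_i(z)=\sum_{\omega\in\Omega_i}\Bigl|\frac1{\ell_i}\sum_{0\le j<\ell_i}(z/\omega)^j\Bigr|^2.
\]
The same sum over all $\ell_i$th roots of unity equals $1$, so $0\le J_i\le1$. On $Z_i$ we have $J_i\ge4/\pi^2$. The mean of $J_i$ is $\eta_i=|\Omega_i|/\ell_i\ll\delta4^{-i}$.

Since $\Omega_i$ is closed under conjugation, there is a real polynomial $H_i$ of degree less than $\ell_i$ with $H_i(0)=0$ and $\re H_i=J_i-\eta_i$ on $\T$. On $\D$ we have $\re(1+H_i)\ge1-\eta_i\ge1/2$. Szeg\H{o}'s form of Bernstein's inequality gives $\|H_i'\|_\infty\le\ell_i\|\re H_i\|_\infty\le\ell_i$. Also $\|H_i\|_E^2\le2\ell_i\int_\T J_i^2\le2|\Omega_i|$.

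Now take
\[
G_1=\prod_i(1+H_i)^{m_i},\qquad m_i=\lceil7b_i\rceil\le8b_i.
\]
Then $\sum m_i\ell_i\le n/8$, which gives the first two bounds in (a). For the third,
\[
\|g_1\|_E\le2\sum m_i\|H_i\|_E\ll\sum b_i|Z_i|^{1/2}\ll(\delta nB)^{1/2}.
\]
Next, $\log|1+H_i|\ge-2\eta_i$ on $\D$, and $2\sum m_i\eta_i\ll\delta B$. This gives (b).

On $Z_i$ we have the better bound $\log|1+H_i|\ge2/7$, so $\re g_1\ge2b_i-B$ there. If $y=(Y/\varphi(r))^{1/2}\ge B$, we get (c) by choosing $i$ with $b_i\le y<2b_i$. If $y<B$, then (c) follows from (b).
\end{proof}

\subsection{Random polynomials}

Identify $w\in\R^N$ with the polynomial $\sum_{k=1}^Nw_kz^k$. From here on, $\langle\cdot,\cdot\rangle$ and $|\cdot|$ are the ordinary inner product and length on $\R^N$. Let $\mathcal R$ be the set of irreducible $R\in\Z[z]$ with positive leading coefficient, $1\le\deg R\le n$ and $h(R)>0$. Dobrowolski's theorem \cite{Do} gives $h(R)\gg(\log n)^{-3}$ for $R\in\mathcal R$. With $\lambda=(B/n)^{1/2}$, define the seminorms
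\[
\Lambda_1(w)=\sup_{R\in\mathcal R}\frac{|[w,R]|}{\lambda\deg R+h(R)/\lambda},\qquad
\Lambda_2(w)=\max_{\varphi(r)\le n}\frac{|[w,\Phi_r]|}{\varphi(r)^{1/2}}.
\]
Call a random vector $w$ \emph{subgaussian} if $\E\,e^{\langle w,u\rangle}\le e^{|u|^2/2}$ for all $u$. Then $\E\,w_k^2\le1$, and $|\langle w,u\rangle|>y$ with probability at most $2e^{-y^2/2|u|^2}$.

\begin{lemma}\label{L:random}
Let $w$ be subgaussian and supported on a fixed set $A$ of $a\ge1$ coordinates. With probability at least $0.95$,
\begin{equation}\label{E:random}
\Lambda_1(w)\ll N(a/N)^{1/4}\qquad\text{and}\qquad\Lambda_2(w)\ll(N\log n)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
For squarefree $r$, the Ramanujan sum $s_k(\Phi_r)$ satisfies
\[
s_k(\Phi_r)^2=\sum_{e\mid\gcd(r,k)}\ \prod_{p\mid e}(p^2-2p).
\]
The terms are nonnegative, so $\sum_{k\le N}s_k(\Phi_r)^2\le N\prod_{p\mid r}(p-1)=N\varphi(r)$. The bound $N\varphi(r)$ extends to all $r$, because $\Phi_r(z)=\Phi_{r_0}(z^{r/r_0})$ when $r_0$ is the radical of $r$. A union bound over $O(n)$ values of $r$ now gives the second estimate, with probability at least $0.99$.

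For the first estimate, put $\Pi=(\log n)^4$, and for $R\in\mathcal R$ let
\[
t_R=(\lambda\deg R+h(R)/\lambda)^{-1},\qquad v_R=N^{-1/2}t_R\bigl(s_k(R)\bigr)_{k\in A}.
\]
We have $t_R\deg R\le1/\lambda$, $t_Rh(R)\le\lambda$ and $t_R^2\deg R\le1/(4h(R))\ll(\log n)^3$. Also $\lambda^2n\ge1$. By Lemma \ref{L:energy}, there is an absolute $C_1$ such that any $m$ distinct elements of $\mathcal R$ satisfy
\[
\Bigl|\sum v_R\Bigr|^2\le\tfrac12C_1^2(m^2+m\Pi).
\]
In particular $|v_R|^2\le C_1^2\Pi$. It also follows that, for each $u\in\R^A$, fewer than $\Pi$ elements $R$ satisfy $\langle u,v_R\rangle>C_1|u|$.

Take $u$ to be a standard Gaussian vector, and suppose that $|v_R|\ge2C_1$. Write $u=\xi v_R/|v_R|+u'$, with $u'$ orthogonal to $v_R$. The inequality $\langle u,v_R\rangle>C_1|u|$ holds whenever $|u'|\le2\sqrt a$ and $\xi|v_R|>4C_1\sqrt a$. These two events are independent. The first has probability at least $3/4$, and $\Pr(\xi>y)\gg e^{-y^2}$. Taking expectations, we get
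\[
\sum_{|v_R|\ge2C_1}\exp\bigl(-16C_1^2a/|v_R|^2\bigr)\ll\Pi.
\]

Now return to $w$, and put $y^2=32C_1^2a+2C_1^2\Pi^2$. The probability that $|\langle w,v_R\rangle|>y$ for one of these $R$ is at most
\[
2\sum_{|v_R|\ge2C_1}e^{-y^2/2|v_R|^2}\ll\Pi e^{-\Pi}.
\]
For the other $R$ we have $|\langle w,v_R\rangle|\le2C_1|w|$, and $|w|\le10\sqrt a$ with probability at least $0.99$. So $\Lambda_1(w)\ll N^{1/2}(\sqrt a+\Pi)$ with probability at least $0.98$. This is enough, since $a\le N$ and $\Pi\le N^{1/4}$.
\end{proof}

\subsection{Prescribed fractional parts}

\begin{lemma}\label{L:frac}
For $1\le k\le N$, let $f_k$ be any real function of the variables $w_j$ with $j\le k/2$. There is $w\in[-1,1]^N$ with $w_k-f_k\in\Z$ for all $k$, and with
\[
\Lambda_1(w)\ll N,\qquad\Lambda_2(w)^2\ll\delta(nB^3)^{1/2},\qquad\|w\|_\infty\ll\delta n/N.
\]
\end{lemma}

\begin{proof}
Suppose first that $N\le n^{3/5}$. Choose $w_1,w_2,\dots$ in turn, letting $w_k$ be $\{f_k\}$ or $\{f_k\}-1$ at random, with conditional mean zero. By Hoeffding's lemma, $w$ is subgaussian. With positive probability we have both (\ref{E:random}), with $a=N$, and $\|w\|_\infty\ll(N\log n)^{1/2}$, by (\ref{E:sample}). In view of (\ref{E:range}) and $N^{3/2}\le n^{9/10}$, these bounds suffice.

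Now suppose that $N>n^{3/5}$, so that $B>n^{1/5}$. Here we can afford to lose logarithms in $\Lambda_2$, but not in $\|w\|_\infty$. We use Spencer's method of partial colourings \cite{Sp}, in the geometric form of \cite{Gi}.

Let $A$ be a set of $a\ge1$ coordinates. Let $\mathcal K\subset\R^A$ be the symmetric convex set of those $w$ that satisfy (\ref{E:random}), and whose real and imaginary parts at the $8N$th roots of unity are at most $C_2(aN)^{1/4}$ in modulus. \v{S}id\'ak's lemma \cite{Si} says that the standard Gaussian measure $\gamma$ of the intersection of a symmetric convex set and a symmetric slab is at least the product of their measures. With Lemma \ref{L:random}, this gives
\[
\gamma(\mathcal K)\ge0.95\Bigl(1-2\exp\bigl(-\tfrac12C_2^2(N/a)^{1/2}\bigr)\Bigr)^{16N}\ge e^{-a/5}
\]
for a large absolute $C_2$.

By symmetry, each translate $\mathcal K+\sigma$ with $\sigma\in\{\pm\frac12\}^A$ has measure at least $e^{-a/8}\gamma(\mathcal K)$. So some point lies in at least $2^ae^{-a/8-a/5}>e^{0.36a}$ of them. A Hamming ball of radius $a/10$ has at most $e^{0.33a}$ points, so two of these vectors $\sigma$ differ in more than $a/10$ places. Their difference is a vector in $2\mathcal K$ with entries $0,\pm1$, more than $a/10$ of them nonzero.

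Repeat this on the coordinates that are still zero, and add the results. After $O(\log n)$ rounds we have $\chi\in\{\pm1\}^A$ with
\begin{equation}\label{E:colour}
\Lambda_1(\chi)\ll N(a/N)^{1/4},\quad
\Lambda_2(\chi)\ll N^{1/2}(\log n)^{3/2},\quad
\|\chi\|_\infty\ll(aN)^{1/4}.
\end{equation}

As in \cite{LSV}, it follows that every $f\in\R^A$ is congruent modulo $\Z^A$ to a vector in $[-1,1]^A$ that satisfies (\ref{E:colour}). Indeed, if $2^jf\in\Z^A$ with $j\ge1$, add $2^{-j}\chi$, where $\chi$ is a colouring of the coordinates at which $2^jf$ is odd. This lowers $j$ by $1$, and we continue until $j=0$. The general case follows by compactness.

Apply this in turn to the blocks $2^i\le k<2^{i+1}$, $k\le N$. On each block the values $f_k$ are determined by the earlier blocks. Summing (\ref{E:colour}), we get $\Lambda_1(w)\ll N$, $\Lambda_2(w)^2\ll N(\log n)^5\le NB$ and $\|w\|_\infty\ll N^{1/2}$. By (\ref{E:range}), these bounds suffice.
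\end{proof}

\begin{proof}[Proof of Proposition \ref{P:weight}]
Take $G_1$ from Lemma \ref{L:bumps}. For $w\in\R^N$, define real numbers $e_k$ by
\[
(1-xz)G_1(z)e^{3w(z)}\equiv Q_0(z)\prod_{k\le N}(1+3z^k)^{e_k}\pmod{z^{N+1}}.
\]
Taking formal logarithms shows that $e_k=w_k-f_k$, where $f_k$ depends only on those $w_j$ for which $j$ is a proper divisor of $k$. Choose $w$ by Lemma \ref{L:frac}. Then the $e_k$ are integers, so the right side lies in $Q_0+3\Z[[z]]$.

Let $G_0$ be the Taylor polynomial of $e^{3w}$ of degree $\lfloor n/8\rfloor\ge N$, and put $G=G_0G_1$. The coefficients of $(1-xz)G$ are as required, and $\deg G\le n/4$. On $|z|\le1+1/N$ we have $|w(z)|\le e\|w\|_\infty\ll\delta n/N$. By Cauchy's estimates, on $|z|\le1+1/2N$,
\[
|G_0e^{-3w}-1|\le4N\exp\bigl(O(\delta n/N)-n/32N\bigr)\le n^{-2}.
\]
So $G$ has no zeros in $\D$, and $g=g_1+3w+g_2$, where $|g_2|\le1$ and $|g_2'|\le1$ on $\D$. Now $\|w'\|_\infty\le N\|w\|_\infty\ll\delta n$, and $\|w\|_E\le N\le\delta(nB)^{1/2}$. With Lemma \ref{L:bumps}(a), this gives (W1) and (W2).

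Both sides of (W3) are additive over the factors of $R$, and it is trivial for constants and for $z$. By Kronecker's theorem, two cases remain. If $R=\Phi_r$, then $3|[w,R]|\le(Y\varphi(r))^{1/2}$, because $\Lambda_2(w)^2\ll\delta^{1/2}Y$. Lemma \ref{L:bumps}(c) then gives $[g,R]\ge-3B\varphi(r)$. If $R\in\mathcal R$, then $[g_1+g_2,R]\ge-2B\deg R$ by Lemma \ref{L:bumps}(b), while
\[
|[w,R]|\ll N\bigl(\lambda\deg R+h(R)/\lambda\bigr)\le\delta\bigl(B\deg R+nh(R)\bigr).
\]
So (W3) holds in both cases.
\end{proof}

\section{Pisot numbers and Salem numbers via weights}\label{S:numbers}

\subsection{The construction}

\begin{proposition}\label{P:numbers}
Let $n$ be large, let $B$ and $N$ satisfy (\ref{E:range}), and let $\rho$ be as in (\ref{E:rho}). Put $m=n+N$. If $x\ge12\rho$, then within $x^{-N/2}$ of $x$ there are at least $(x/12\rho)^n$ Pisot numbers of degree $m$, and at least $(x/12\rho)^n$ Salem numbers of degree $2m$.
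\end{proposition}

\begin{proof}
Let $Q_0\in\Z[z]$ have $Q_0(0)=1$ and degree at most $m$. With $G$ from Proposition \ref{P:weight}, write
\[
(1-xz)G=Q_0+3(U_0+z^{N+1}F),
\]
where $U_0\in\Z[z]$ has degree at most $N$ and $F\in\R[z]$ has degree less than $n$.

Use the norm $\|V/G\|_\infty$ on real polynomials $V$ of degree less than $n$. By Theorem \ref{T:round}, the ball of radius $x/12$ about $F$ is covered by balls of radius $\rho$ about integer polynomials. Comparing volumes, at least $(x/12\rho)^n$ integer polynomials $U$ lie within $x/6$ of $F$. For each of them put $Q=Q_0+3(U_0+z^{N+1}U)$. Then $Q\in\Z[z]$, $Q(0)=1$, $\deg Q\le m$, $Q\equiv Q_0\pmod3$, and
\[
\Bigl|\frac{Q(z)}{G(z)}-(1-xz)\Bigr|\le\frac x2|z|^{N+1}\qquad(z\in\D).
\]
By Rouch\'e's theorem, $Q$ has exactly one zero in $\D$. It is real; call it $1/\theta$. The last inequality gives first $1/|\theta|\le2/x$, and then
\begin{equation}\label{E:close}
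|\theta-x|\le(2/x)^{N-1}\le\tfrac12x^{-N/2}.
\end{equation}

For Pisot numbers, take $Q_0=1+z^m$. Then $z^mQ(1/z)$ is monic with nonzero constant term, and all its roots except $\theta$ have modulus less than $1$. So it is the minimal polynomial of the Pisot number $\theta$. Different $U$ give different $\theta$.

For Salem numbers, we use Salem's construction, with a winding argument like that of \cite[\S6.2]{MS}. Put
\[
P(z)=Q(z)+z^{2m}Q(1/z)=z^mp(z+1/z),
\]
where $p\in\Z[y]$ is monic of degree $m$. As $2$ is invertible modulo $3$, the choice of $Q_0$ lets us give $p$ any monic reduction modulo $3$. We choose an irreducible one.

On $\T$, the function $z^{2m}Q(1/z)/Q(z)$ has modulus $1$ and winding number $2m-2$. It therefore takes the value $-1$ at $2m-2$ or more points, and these are zeros of $P$. To find the other two zeros, write
\[
P(z)=\frac{Q(z)}{1-\theta z}\bigl(1-\theta z+z^m(\theta-z)b(z)\bigr),\qquad
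b(z)=\frac{z^mQ(1/z)}{Q(z)}\cdot\frac{1-\theta z}{\theta-z}.
\]
The function $b$ is analytic on $\D$ with modulus $1$ on $\T$, so $|b|\le1$ on $\D$. With $\beta=\theta(2/\theta)^m$, the bracket has opposite signs at the two points $(1\pm\beta)/\theta$. Hence $P$ has real zeros $\tau$ and $1/\tau$, with $|\tau-\theta|\le2\beta\theta\le\frac12x^{-N/2}$. By (\ref{E:close}), $|\tau-x|\le x^{-N/2}$.

Finally, a nonreal zero $\alpha\in\T$ of $P$ is quadratic over the real field $\Q(\alpha+1/\alpha)$, and this field has degree $m$ because $p$ is irreducible. So $P$ is irreducible, and $\tau$ is a Salem number of degree $2m$. Since $P$ determines $Q$, different $U$ give different $\tau$.
\end{proof}

\subsection{Theorem \ref{T:gaps} is sharp}

\begin{theorem}\label{T:main}
For every $\varepsilon>0$ there are $c>0$ and $d_0$ with the following property. Let $d\ge d_0$, and let $x\ge d^{1/2+\varepsilon}$ be real. Then at least $x^{cd}$ Pisot numbers of degree $d$ lie within $x^{-c\nu(d,x)}$ of $x$. If $d$ is even, the same is true of Salem numbers of degree $d$.
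\end{theorem}

\begin{proof}
We may suppose that $\varepsilon\le1/2$, and we allow implied constants to depend on $\varepsilon$. Let $m=d$ in the Pisot case, and $m=d/2$ in the Salem case. For a small $c_1>0$, put
\[
B=\min\bigl\{\tfrac{\varepsilon}{30}\log x,\ (m/2)^{1/3}\bigr\},\qquad
N=\lfloor c_1\nu\rfloor,\qquad n=m-N\ge m/2.
\]
Then $B\gg\log n$, $(nB)^{1/2}\gg\nu$ and $\nu\ge d^{1/2}$. So (\ref{E:range}) holds if $c_1$ is small enough and $d$ is large enough. Since $n^{1/2}\le x^{1-\varepsilon}$ and $e^{10B}\le x^{\varepsilon/3}$, we have $x/12\rho\ge x^{\varepsilon/2}$ for large $d$. Now apply Proposition \ref{P:numbers}.
\end{proof}

\subsection{The set $S$ is exponentially dense}

\begin{theorem}\label{T:Sdense}
There is an absolute constant $c>0$ such that every sufficiently large real number $x$ lies within $\exp\bigl(-cx/(\log x)^{3/2}\bigr)$ of a Pisot number of degree at most $x^2$. In particular it lies within this distance of a limit point of Salem numbers.
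\end{theorem}

\begin{proof}
Take $B=1$ and $n=\lfloor c_1x^2/(\log x)^3\rfloor$, with $c_1$ so small that $12\rho\le x$. Then $N=\lfloor\delta n^{1/2}/\log n\rfloor$ satisfies (\ref{E:range}), and $N\gg x/(\log x)^{5/2}$. Apply Proposition \ref{P:numbers}. The last sentence follows from $S\subseteq T'$.
\end{proof}

\section{Comparison with earlier work}\label{S:compare}

Salem numbers of fixed degree were counted by G\"otze and Gusakova \cite{GG}, and there are related counts for Pisot and Salem numbers by Akiyama and Peth\H{o} \cite{AP}. The error term $O(x^{d/2-1})$ in \cite{GG} is as large as the expected count in an interval of length $1$, so that formula does not see short intervals. The fractional parts of the Pisot numbers of each degree greater than $1$ are known to be dense in $[0,1]$ \cite{ZSZ}. Boyd's algorithm \cite{Bo2} finds the Pisot numbers in particular intervals. We know of no earlier result that gives the order of the gap exponent, or an upper bound of the kind in (\ref{E:S}).

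The constructions of \cite{MS} start from integer polynomials that already interlace. Ours starts from a real polynomial and rounds it. The closest precedents are Smith's theorem \cite{Sm} and its extension by Orloski and Sardari \cite{OS}. They use the geometry of numbers to show that Smyth's resultant inequalities, of which (W3) is an analogue, are the only obstruction to prescribing a limiting distribution of conjugates. There the distribution is fixed, and factors $e^{o(n)}$ are harmless. Here every lost factor is paid for by the size of $x$, which is why we need Lemma \ref{L:slope} and the reverse Minkowski theorem. The use of Gaussian sums on lattices goes back to Banaszczyk \cite{Ba}.

In \S\ref{S:gaps}, the method of counting sequences is that of Pisot, Erd\H{o}s and Kahane; see \cite{PSS}. Congruences between power sums are also central to the work of Dobrowolski \cite{Do} and Dimitrov \cite{Di}. Roy and Yatsyna \cite{RY} bound the first power sum of the conjugates on $\T$ in order to study Salem numbers of negative trace.

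\section{Final remarks}\label{S:final}

\subsection{The largest gap in $S$}
We have not determined the true power of $x$ in (\ref{E:S}). By Theorem \ref{T:gaps}, the Pisot numbers of degree at most $x^2$ leave gaps of length $\exp\bigl(-Cx(\log x)^{3/2}\bigr)$. So Theorem \ref{T:Sdense} is sharp, up to the power of the logarithm, for the degrees that it uses. We expect that larger degrees do not change the exponent, and that the largest gap in $S$ near $x$ is $\exp(-x^{1+o(1)})$.

\subsection{Small Salem numbers}
The main term in the count of \cite{GG} is $e^{O(d)}(x/\sqrt d)^{d/2}$, which is less than $1$ when $x$ is a small multiple of $\sqrt d$. Thus the range of Theorem \ref{T:main} reaches, to within a factor $d^\varepsilon$, the point at which volume stops predicting any Salem numbers. The questions of Salem and Boyd concern bounded $x$ and unbounded $d$. They lie beyond that point, and our construction does not reach them.

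\begin{thebibliography}{99}

\bibitem{AP} S. Akiyama and A. Peth\H{o}, \emph{On the distribution of polynomials with bounded roots II. Polynomials with integer coefficients}, Unif. Distrib. Theory \textbf{9} (2014).

\bibitem{Ba} W. Banaszczyk, \emph{New bounds in some transference theorems in the geometry of numbers}, Math. Ann. \textbf{296} (1993).

\bibitem{Bo1} D. W. Boyd, \emph{Small Salem numbers}, Duke Math. J. \textbf{44} (1977).

\bibitem{Bo2} D. W. Boyd, \emph{Pisot and Salem numbers in intervals of the real line}, Math. Comp. \textbf{32} (1978).

\bibitem{Di} V. Dimitrov, \emph{A proof of the Schinzel--Zassenhaus conjecture on polynomials}, arXiv:1912.12545.

\bibitem{Do} E. Dobrowolski, \emph{On a question of Lehmer and the number of irreducible factors of a polynomial}, Acta Arith. \textbf{34} (1979).

\bibitem{Er} P. Erd\H{o}s, \emph{Some remarks on Euler's $\phi$ function and some related problems}, Bull. Amer. Math. Soc. \textbf{51} (1945).

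\bibitem{Gi} A. Giannopoulos, \emph{On some vector balancing problems}, Studia Math. \textbf{122} (1997).

\bibitem{GG} F. G\"otze and A. Gusakova, \emph{On the distribution of Salem numbers}, J. Number Theory \textbf{216} (2020).

\bibitem{Gr} D. R. Grayson, \emph{Reduction theory using semistability}, Comment. Math. Helv. \textbf{59} (1984).

\bibitem{LSV} L. Lov\'asz, J. Spencer and K. Vesztergombi, \emph{Discrepancy of set-systems and matrices}, European J. Combin. \textbf{7} (1986).

\bibitem{MS} J. McKee and C. Smyth, \emph{Salem numbers and Pisot numbers via interlacing}, Canad. J. Math. \textbf{64} (2012); arXiv:1008.0731.

\bibitem{OS} B. J. Orloski and N. Talebizadeh Sardari, \emph{Limiting distributions of conjugate algebraic integers}, arXiv:2302.02872.

\bibitem{PSS} Y. Peres, W. Schlag and B. Solomyak, \emph{Sixty years of Bernoulli convolutions}, in Fractal Geometry and Stochastics II, Birkh\"auser, 2000.

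\bibitem{Pr} I. E. Pritsker, \emph{Distribution of algebraic numbers}, J. Reine Angew. Math. \textbf{657} (2011).

\bibitem{RS} O. Regev and N. Stephens-Davidowitz, \emph{A reverse Minkowski theorem}, Ann. of Math. \textbf{199} (2024).

\bibitem{RY} S. Roy and P. Yatsyna, \emph{The minimal degree of Salem numbers with negative trace}, arXiv:2608.00778.

\bibitem{Sa1} R. Salem, \emph{A remarkable class of algebraic integers. Proof of a conjecture of Vijayaraghavan}, Duke Math. J. \textbf{11} (1944).

\bibitem{Sa2} R. Salem, \emph{Power series with integral coefficients}, Duke Math. J. \textbf{12} (1945).

\bibitem{Si} Z. \v{S}id\'ak, \emph{Rectangular confidence regions for the means of multivariate normal distributions}, J. Amer. Statist. Assoc. \textbf{62} (1967).

\bibitem{Sm} A. Smith, \emph{Algebraic integers with conjugates in a prescribed distribution}, Ann. of Math. \textbf{200} (2024).

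\bibitem{Sp} J. Spencer, \emph{Six standard deviations suffice}, Trans. Amer. Math. Soc. \textbf{289} (1985).

\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., 1975.

\bibitem{ZSZ} T. Za\"{\i}mi, M. Selatnia and H. Zekraoui, \emph{Comments on the fractional parts of Pisot numbers}, Arch. Math. (Brno) \textbf{51} (2015).

\end{thebibliography}

\end{document}
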